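\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\kS}{\mathfrak{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title{Cycle operators and symmetric group characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound characters of symmetric groups through the norms of operators that insert one cycle at a time. A short argument gives $|\chi^\lambda(\sigma)|\le (e(\lambda_1+\lambda_1')/2n)^{|\sigma|}$ for all $\lambda$ and $\sigma$. This removes the shape loss from Teyssier's bound and the permutation term from the bound of Féray and Śniady.

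We then bound every character by a product of power sums, as in Thoma's formula, up to a factor $O(1)^{|\sigma|}$ which becomes $(1+o(1))^{|\sigma|}$ above the balanced scale. In particular, the optimal bound $((1+o(1))\max(\lambda_1,\lambda_1')/n)^{|\sigma|}$ holds for all permutations as soon as $\max(\lambda_1,\lambda_1')/\sqrt n\to\infty$.

As an application, we extend the Dousse--Féray upper bound on skew standard tableaux to arbitrary shapes.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}

Throughout, $\lambda\vdash n$ is a Young diagram, $\lambda'$ is its conjugate, $s=s(\lambda)=\lambda_1+\lambda_1'-1$ is its largest hook length, and $\delta$ is its number of diagonal boxes. The corresponding irreducible representation of $\kS_n$ has dimension $d_\lambda$, and $\chi^\lambda$ is its character divided by $d_\lambda$. For $\sigma\in\kS_n$, we write $r_1,\dots,r_m\ge2$ for the lengths of the non-trivial cycles, $k=\sum_i r_i$ for the size of the support, and $|\sigma|=k-m$.

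Teyssier \cite[Theorem 1.1]{Tey26} recently proved that
\begin{equation}\label{eq:Tey}
|\chi^\lambda(\sigma)|\le \left(5\delta s^2/n^2\right)^{|\sigma|}.
\end{equation}
Our first result replaces $\delta s^2/n^2$ by $s/n$ for every shape.

\begin{theorem}\label{thm:explicit}
For all $n\ge1$, $\lambda\vdash n$ and $\sigma\in\kS_n$,
\begin{equation}
|\chi^\lambda(\sigma)|\le\left(\frac e2\cdot\frac{s+1}{n}\right)^{|\sigma|}.
\end{equation}
\end{theorem}

Since $\delta s\ge n$, this implies \eqref{eq:Tey}, and the gain $\delta s/n$ can be of order $\sqrt n$. The constant $e/2\approx1.359$ cannot be lowered below $2/\sqrt e\approx1.213$.

Our main result takes the whole shape into account. For $1\le i\le\delta$ and $r\ge2$, set
\[
\alpha_i=\frac{\lambda_i-i+\frac12}{n},\qquad \beta_i=\frac{\lambda'_i-i+\frac12}{n},\qquad p_r=\sum_{i=1}^{\delta}(\alpha_i^r+\beta_i^r),\qquad \theta_r=p_r^{1/(r-1)}.
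\]
Set also $\ell=\max(\lambda_1,\lambda_1')$. The $2\delta$ numbers $\alpha_i,\beta_i$ add up to $1$, so the monotonicity of weighted power means gives
\begin{equation}\label{eq:theta}
\frac1{2\sqrt n}\le\frac1{2\delta}\le p_2=\theta_2\le\theta_r\le\frac{\ell}{n}.
\end{equation}

\begin{theorem}\label{thm:Thoma}
For all $n\ge1$, $\lambda\vdash n$ and $\sigma\in\kS_n$,
\begin{equation}\label{eq:Thoma}
|\chi^\lambda(\sigma)|\le\prod_{i=1}^m\left(\theta_{r_i}^{1/4}+17n^{-1/8}\right)^{4(r_i-1)}
\le\left(1+\frac{17}{(p_2\sqrt n)^{1/4}}\right)^{4|\sigma|}\prod_{i=1}^m p_{r_i}.
\end{equation}
\end{theorem}

The prefactor is always $O(1)^{|\sigma|}$. It is $(1+o(1))^{|\sigma|}$ when $p_2\sqrt n\to\infty$, with no condition on $\sigma$. Keeping only the longest row or column gives the following.

\begin{theorem}\label{thm:max}
For all $n\ge1$, $\lambda\vdash n$ and $\sigma\in\kS_n$,
\begin{equation}
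|\chi^\lambda(\sigma)|\le\left((1+\varepsilon)\frac{\ell}{n}\right)^{|\sigma|},\qquad\text{where}\quad 1+\varepsilon=\left(1+17(\sqrt n/\ell)^{1/4}\right)^4 .
\end{equation}
In particular, $\varepsilon\to0$ when $\ell/\sqrt n\to\infty$.
\end{theorem}

Proposition~\ref{prop:sharp} shows that the leading constant $1$ in Theorems~\ref{thm:Thoma} and~\ref{thm:max} is optimal, and that it cannot be reached when $\ell\asymp\sqrt n$. We do not determine the best constant in Theorem~\ref{thm:explicit}, nor the best rate for the $o(1)$ terms.

\subsection{Link with previous results}

Three groups of earlier results are relevant here.

\medskip

The first consists of bounds in terms of $s$ or $\ell$. For balanced diagrams, that is for $s=O(\sqrt n)$, Biane \cite{Bia98} obtained the bound $O(n^{-1/2})^{|\sigma|}$ for fixed $\sigma$, and Rattan and Śniady \cite{RS08} extended it to $|\sigma|=O(\sqrt n)$. Féray and Śniady \cite{FS11} proved that
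\begin{equation}\label{eq:FS}
|\chi^\lambda(\sigma)|\le\left(a\max(\ell,|\sigma|)/n\right)^{|\sigma|}
\end{equation}
for a universal constant $a$. They asked for the best value of $a$ and observed that $a\geq1$. Teyssier improved \eqref{eq:FS} for large supports in \cite{Tey25}, and then proved \eqref{eq:Tey}, which settled the conjecture of Moore and Russell on balanced diagrams. Our theorems show that the term $|\sigma|$ can be deleted from \eqref{eq:FS}, that $a=e$ is then admissible, and that $a=1+o(1)$ is admissible when $\ell/\sqrt n\to\infty$.

For example, let $\lambda$ be a balanced diagram with one extra row of length about $n^{3/4}$, and let $\sigma$ be an involution moving half of the points. Both \eqref{eq:Tey} and \eqref{eq:FS} are then of the form $\Theta(1)^{|\sigma|}$. Theorem~\ref{thm:explicit} gives $O(n^{-1/4})^{|\sigma|}$, and Theorem~\ref{thm:Thoma} gives $O(n^{-1/2})^{|\sigma|}$.

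\medskip

The second group concerns Thoma's characters of $\kS_\infty$ \cite{Tho64}. Vershik and Kerov \cite{VK81} proved that for fixed $\sigma$, as $n\to\infty$,
\[
\chi^\lambda(\sigma)=\prod_{i=1}^m\sum_j\left(\alpha_j^{r_i}+(-1)^{r_i-1}\beta_j^{r_i}\right)+o(1),
\]
and the error term was studied in \cite{FS11}. When all cycles are odd, the main term is $\prod_ip_{r_i}$. Theorem~\ref{thm:Thoma} says that this product remains an upper bound, up to the stated prefactor, for permutations of any support.

\medskip

The third group consists of the exponential bounds used for mixing times, such as \cite{Roi96,LS08,LM23,OTT25}. These remain stronger than ours when $\ell$ is close to $n$.

\medskip

Our proofs borrow several ideas. From \cite{Tey26} we take the ``river'', that is, the placement of the non-trivial cycles between two equal banks of fixed points, together with the content weights attached to a rectangle. Lemma~\ref{lem:grassmann} restates the Young symmetrizer formula of \cite{FS11} with anticommuting variables; Gaussian matrices of shape $\lambda$ appear in the same paper. Jucys--Murphy elements were used for character asymptotics in \cite{Bia98}, and skew Howe duality was related to rectangular characters in \cite{PS18}.

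\section{Cycle operators}
\subsection{Inserting one cycle at a time}

Let $(\rho,V)$ be the unitary irreducible representation of type $\lambda$, and write $[n]=\{1,\dots,n\}$. Let $\cF$ be the space of maps $F$ from the subsets of $[n]$ to $V$, with $\|F\|^2=\sum_A\|F(A)\|^2$. The group $\kS_n$ acts unitarily on $\cF$ by $(gF)(A)=\rho(g)F(g^{-1}A)$. Let $\cH_q$ be the space of maps in the $\lambda$-isotypic component of $\cF$ that are supported on sets of size $q$. For $r\ge1$, define the \textbf{cycle operator}
\begin{equation}
(T_rF)(A)=\sum_{\substack{j_1,\dots,j_r\in A\\ \text{distinct}}}\rho\big((j_1\,\cdots\,j_r)\big)\,F(A\setminus\{j_1,\dots,j_r\}).
\end{equation}
It commutes with $\kS_n$, so it maps $\cH_q$ to $\cH_{q+r}$.

Let $t_1,\dots,t_\kappa$ be all the cycle lengths of $\sigma$, fixed points included, in any order. For $v\in V$, let $F_v\in\cH_0$ take the value $v$ at the empty set. By Schur's lemma,
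\begin{equation}\label{eq:TT}
(T_{t_\kappa}\cdots T_{t_1}F_v)([n])=\sum_{g\in\kS_n}\rho(g\sigma g^{-1})v=n!\,\chi^\lambda(\sigma)\,v .
\end{equation}

\subsection{What a single norm estimate loses}

Lemma~\ref{lem:JM} below bounds the norm of $T_r$ in terms of $s$, which suffices for Theorem~\ref{thm:explicit}. This loses two things. All rows and columns are treated alike, so no power sum can appear. Moreover, every step is allowed to take place in the most favourable part of the diagram, although each box can be used only once. For a single row and an $n$-cycle, this already costs a factor $(e/2)^{n+o(n)}$.

\subsection{A solution: anticommuting boxes}

To keep track of the boxes, we give each of them its own variables. The box in row $i$ and column $j$ is written $u=(i,j)$, and its content is $c(u)=j-i$.

Let $\cA$ be the complex exterior algebra on $2n$ independent generators $\psi_u,\bar\psi_u$, for $u\in\lambda$, with the inner product that makes the monomials orthonormal. Its elements act on $\cA$ by left multiplication, and $\psi_u^*\psi_v+\psi_v\psi_u^*=\mathbf 1_{u=v}$. For $E\subseteq\lambda$, let $\Psi_E$ be the $n\times n$ matrix with entry $\psi_{ij}$ in position $(i,j)$ for $(i,j)\in E$, and zeros elsewhere. Let $\bar\Psi_E$ have entry $\bar\psi_{ij}$ in the transposed position $(j,i)$. These matrices act on $\C^n\otimes\cA$. We set
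\[
P_r=\tr\big((\Psi_\lambda\bar\Psi_\lambda)^r\big)\in\cA,\qquad\qquad \xi_q=\frac{P_1^q}{q!}=\sum_{E\subseteq\lambda,\ |E|=q}\ \prod_{u\in E}\psi_u\bar\psi_u .
\]
The $P_r$ are even, hence central, and $\|\xi_q\|^2=\binom nq$.

\begin{lemma}\label{lem:grassmann}
If $q,q'\ge0$ and $q+k+q'=n$, then
\begin{equation}
n!\,\chi^\lambda(\sigma)=q!\,q'!\,\langle\xi_{q+k},P_{r_1}\cdots P_{r_m}\xi_q\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tp(f)$ be the coefficient of $\prod_{u\in\lambda}\psi_u\bar\psi_u$ in $f$. Expanding the traces gives
\[
P_1^{n-k}P_{r_1}\cdots P_{r_m}=\sum_{T}\prod_{t=1}^n\psi_{i_tj_t}\bar\psi_{i_{\sigma(t)}j_t},
\]
where $T:t\mapsto(i_t,j_t)$ runs over the maps $[n]\to\lambda$, and generators outside $\lambda$ are read as $0$. A term contributes to $\tp$ exactly when $T$ is a bijection and $(i_{\sigma(t)},j_t)=T(\pi(t))$ for some $\pi\in\kS_n$ and all $t$. It then contributes $\sgn\pi$. The condition on $\pi$ says that $\pi$ preserves the columns of the tableau $T$ and that $\sigma\pi^{-1}$ preserves its rows. The total is therefore the coefficient of $\sigma$ in $\sum_Tc_T$, where $c_T$ is the Young symmetrizer of $T$.

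Each $c_T$ is $n!/d_\lambda$ times a primitive idempotent of type $\lambda$. The central element $\sum_Tc_T$ thus acts by $(n!/d_\lambda)^2$ on $V$ and by $0$ on the other irreducible representations, so it equals $n!\sum_g\chi^\lambda(g)g$. To conclude, use $P_1^{n-k}=q!\,q'!\,\xi_q\xi_{q'}$ and $\tp(\xi_{q'}f)=\langle\xi_{q+k},f\rangle$.
\end{proof}

\section{Some useful estimates}
\subsection{Norms of the cycle operators}

We use the following classical fact \cite{OV96}. In a unitary representation of $\kS_n$, the Jucys--Murphy element $Y_j=\sum_{i\ne j}(i\,j)$ is self-adjoint and commutes with the stabilizer of $j$. On the isotypic component of type $\mu\vdash n-1$ of this stabilizer, its eigenvalues are contents of boxes that can be added to $\mu$.

\begin{lemma}\label{lem:JM}
The map $T_r:\cH_q\to\cH_{q+r}$ has norm at most $\sqrt{(q+r)(n-q)}\,\big(\frac{s+1}2\big)^{r-1}$.
\end{lemma}

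\begin{proof}
Fix $j\in[n]$ and let $\cF^j$ be the space of maps from the subsets of $[n]\setminus\{j\}$ to $V$. For $F\in\cF$, define $F_j,F^j\in\cF^j$ by $F_j(A)=F(A)$ and $F^j(A)=F(A\cup\{j\})$. This identifies $\cF$ with $\cF^j\oplus\cF^j$, as representations of the stabilizer of $j$. Let $\cK_j\subseteq\cF^j$ be the sum of the isotypic components whose types $\mu\vdash n-1$ satisfy $\mu\subseteq\lambda$. By the fact above, $Y_j$ preserves $\cK_j\oplus\cK_j$, and its spectrum there lies in $[-\lambda_1',\lambda_1]$.

If $F_j=0$ and $j\notin A$, then $(Y_jF)(A)=\sum_{i\in A}\rho((j\,i))F^j(A\setminus\{i\})$. Hence the operator $X_j$ on $\cF^j$ defined by
\[
(X_jf)(A)=\sum_{i\in A}\rho((j\,i))f(A\setminus\{i\})
\]
is an off-diagonal block of $Y_j$, and so also of $Y_j-(\lambda_1-\lambda_1')/2$. It therefore preserves $\cK_j$ and has norm at most $(s+1)/2$ there.

For distinct indices we have $(j\,i_1)\cdots(j\,i_{r-1})=(j\,i_{r-1}\,\cdots\,i_1)$. Thus, for $F\in\cH_q$ and $H\in\cH_{q+r}$,
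\[
\langle H,T_rF\rangle=\sum_{j=1}^n\langle H^j,X_j^{r-1}F_j\rangle .
\]
The branching rule gives $F_j\in\cK_j$. Since $\sum_j\|F_j\|^2=(n-q)\|F\|^2$ and $\sum_j\|H^j\|^2=(q+r)\|H\|^2$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Rectangular matrices}

Let $R$ be a rectangle with $a$ rows and $b$ columns. We identify the exterior algebra on the generators $\psi_u$, $u\in R$, with $\bigwedge(\C^a\otimes\C^b)$. By skew Howe duality \cite{How95}, its decomposition under $U(a)\times U(b)$ is
\begin{equation}\label{eq:Howe}
\textstyle\bigwedge(\C^a\otimes\C^b)=\bigoplus_{\mu\subseteq[b^a]}\bS_\mu(\C^a)\otimes\bS_{\mu'}(\C^b),
\end{equation}
where $\bS_\mu$ is the Schur functor and $[b^a]$ is the diagram with $a$ rows of length $b$. We say that the vectors of the summand indexed by $\mu$ have \emph{shape} $\mu$. We define shapes in the same way for the generators $\bar\psi_u$. A function of the shape is viewed as an operator acting by a scalar on each summand.

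\begin{lemma}\label{lem:rect}
Let $g$ be a positive function of the shape. On the exterior algebra of the $\psi_u$ and on that of the $\bar\psi_u$, respectively, we have
\[
\|g^{-1}\Psi_Rg\|\le\max\frac{g(\mu)}{g(\mu+v)}\sqrt{a+c(v)},\qquad
\|g^{-1}\bar\Psi_Rg\|\le\max\frac{g(\mu)}{g(\mu+v)}\sqrt{b-c(v)},
\]
where the maxima are over the diagrams $\mu\subset\mu+v\subseteq[b^a]$ differing by one box $v$.

Consequently, if $E\subseteq\lambda$ lies in a $w\times w$ square, then $\|\Psi_E\|,\|\bar\Psi_E\|\le\sqrt{2w}$.
\end{lemma}

\begin{proof}
The operators $\mathsf E_{lj}=\sum_i\psi_{il}\psi_{ij}^*$ give the action of $\mathfrak{gl}_b$. By the anticommutation relations, $\Psi_R^*\Psi_R=a-\Omega$, where $\Omega=\sum_{j,l}e_{jl}\otimes\mathsf E_{lj}$ and the $e_{jl}$ are the matrix units.

By Pieri's rule, $\C^b\otimes\bS_{\mu'}(\C^b)$ is the sum of the $\bS_{(\mu+v)'}(\C^b)$ over the addable boxes $v$ in the first $b$ columns. The Casimir element $\sum\mathsf E_{jl}\mathsf E_{lj}$ acts on $\bS_\nu(\C^b)$ by $C_\nu=\sum_j\nu_j(\nu_j+b+1-2j)$. So $\Omega$ acts on the component $(\mu,v)$ by
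\[
\tfrac12\big(C_{(\mu+v)'}-C_{\mu'}-C_{[1]}\big)=-c(v),
\]
and $\Psi_R^*\Psi_R=a+c(v)$ there. In particular, $\Psi_R$ vanishes on this component if $v$ is outside $[b^a]$, since then $v=(a+1,1)$.

The map $\Psi_R:e_j\otimes f\mapsto\sum_ie_i\otimes\psi_{ij}f$ is $U(b)$-equivariant, so it sends the component $(\mu,v)$ to vectors of shape $\mu+v$. Decomposing a vector orthogonally as $\zeta=\sum\zeta_{\mu,v}$, we get
\[
\|g^{-1}\Psi_Rg\zeta\|^2=\Big\|\Psi_R\sum\frac{g(\mu)}{g(\mu+v)}\zeta_{\mu,v}\Big\|^2=\sum\frac{g(\mu)^2}{g(\mu+v)^2}(a+c(v))\|\zeta_{\mu,v}\|^2,
\]
with sums over $\mu+v\subseteq[b^a]$. This proves the first bound. The second follows by exchanging rows and columns.

For the last claim, take $g=1$ and let $R$ be the square, which need not lie in $\lambda$. On the exterior algebra of the variables of $E$, the matrix $\Psi_E$ is a compression of $\Psi_R$. Passing to $\cA$ amounts to tensoring with an identity operator. The same applies to $\bar\Psi_E$.
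\end{proof}

\subsection{A Hölder inequality}

In this subsection, $\|\cdot\|$ is the operator norm associated with an arbitrary inner product on $\cA$, and $N\geq2$ is an integer. Call an $n\times n$ matrix \emph{odd} if its entries are odd elements of $\cA$. We say that $X$ has \emph{$N$-size at most $\tau$} if it is a finite sum $X=\sum_tz_tW_t$ with the following properties:
\begin{itemize}
\item the $z_t$ are complex numbers with $\sum_t|z_t|^N\le\tau^N$;
\item each $W_t$ is odd and is supported on a single row or a single column;
\item $\|\sum_t\zeta_tW_t\|\le1$ for all complex numbers $\zeta_t$ of modulus at most $1$.
\end{itemize}

\begin{lemma}\label{lem:Holder}
If $X_l$ has $N$-size at most $\tau_l$ for $1\le l\le N$, then $\|\tr(X_1\cdots X_N)\|\le\tau_1\cdots\tau_N$.
\end{lemma}

\begin{proof}
Fix the families $(W^{(l)}_t)_t$ and two unit vectors $f,f'\in\cA$. Consider the multilinear form
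\[
B(z^{(1)},\dots,z^{(N)})=\Big\langle f',\tr\Big(\prod_{l=1}^N\sum_tz_t^{(l)}W_t^{(l)}\Big)f\Big\rangle .
\]
Suppose that one argument is a coordinate vector, selecting a matrix $W$, and that the others have $\ell^\infty$-norm at most $1$. Odd elements anticommute, so rotating the factors changes the trace only by a sign. The trace thus equals both $\pm\tr(WM)$ and $\pm\tr(MW)$, where $M$ is a product of contractions. If $W$ is supported on row $i$, then $\tr(WM)=(WM)_{ii}$. If it is supported on column $i$, then $\tr(MW)=(MW)_{ii}$. In both cases $|B|\le1$.

Hence $B$ has norm at most $1$ whenever one argument carries the $\ell^1$-norm and the others carry the $\ell^\infty$-norm. By the multilinear Riesz--Thorin theorem \cite[Theorem 4.4.1]{BL76}, the set of points $(1/q_1,\dots,1/q_N)$ for which $B$ has norm at most $1$ on $\ell^{q_1}\times\dots\times\ell^{q_N}$ is convex. It therefore contains $(1/N,\dots,1/N)$.
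\end{proof}

\subsection{Products of weights}

For $0\le y\le1$, let $\Delta_y$ be the interval of length $y$ centred at $1/2$, and set
\[
J(y)=\frac12\int_{\Delta_y}\ln\big(t(1-t)\big)\,dt .
\]
Since $J'(y)=\frac12\ln\frac{1-y^2}4$, the function $J$ is concave. As $J(0)=0$ and $J(1)=-1$, we have $J(y)\ge-y$. Part (a) below refines \cite[Lemma 4.2]{Tey26}.

\begin{lemma}\label{lem:weights}
\textup{(a)} If $q=\lceil(n-k)/2\rceil$ and $q'=\lfloor(n-k)/2\rfloor$, then
\[
\sqrt{\frac{(q+k)!\,(q'+k)!}{q!\,q'!}}\ge n^ke^{nJ(k/n)} .
\]
\textup{(b)} Let $M=\big(\sqrt{\max(a,b)}+2\sqrt{\min(a,b)}\big)^2$. For every set $E\subseteq[b^a]$ of $yab$ boxes,
\[
\prod_{v\in E}\frac{\sqrt{(a+c(v))(b-c(v))}}{M}\le e^{abJ(y)} .
\]
\end{lemma}

\begin{proof}
(a) The quotient of factorials is $\prod_{j=q'+1}^{q'+k}j(n+1-j)$, which is the product of the $k$ largest of the numbers $j(n+1-j)$, $j\in[n]$. Let $\phi$ be the step function equal to $\frac12\ln(j(n+1-j)/n^2)$ on $(\frac{j-1}n,\frac jn]$. The logarithm of the left-hand side is $k\ln n$ plus $n$ times the largest integral of $\phi$ over a set of measure $k/n$. Since $\phi(t)\ge\frac12\ln(t(1-t))$, this largest integral is at least $J(k/n)$.

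(b) By transposition we may assume that $a\le b$. Let $\gamma=a/b$ and $\phi(t)=\frac12\ln((t+\gamma)(1-t+\gamma))$. If $v$ is in column $j$ and $t\in(\frac{j-1}b,\frac jb]$, then $a+c(v)\le b(t+\gamma)$ and $b-c(v)\le b(1-t+\gamma)$. Let $\nu(t)\in[0,1]$ be the proportion of this column that belongs to $E$, so that $\int_0^1\nu=y$. As $\phi$ is a decreasing function of $|t-1/2|$,
\[
\sum_{v\in E}\ln\frac{\sqrt{(a+c(v))(b-c(v))}}b\le ab\int_0^1\nu\phi\le ab\int_{\Delta_y}\phi .
\]
The difference $\phi(t)-\frac12\ln(t(1-t))=\frac12\ln\big(1+\frac{\gamma+\gamma^2}{t(1-t)}\big)$ increases with $|t-1/2|$. Its mean on $\Delta_y$ is thus at most its mean on $[0,1]$, which by Jensen's inequality is
\[
\int_0^1\ln(1+\gamma/t)\,dt\le2\int_0^1\ln\big(1+\sqrt{\gamma/t}\big)\,dt\le2\ln(1+2\sqrt\gamma)=\ln(M/b).
\]
Hence $\int_{\Delta_y}\phi\le J(y)+y\ln(M/b)$, which proves (b).
\end{proof}

\section{Bounds on the operators in the river}

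In this section we fix $\lambda$ and $\sigma$, and we take $q$ and $q'$ as in Lemma~\ref{lem:weights}(a).

\subsection{Cutting the diagram}

Let $w=\lceil\sqrt n\rceil$. As $(w+1)^2>n$, every box lies in one of the first $w$ rows or in one of the first $w$ columns. So $\lambda$ is the disjoint union of the \emph{corner} $K=\lambda\cap[w]^2$, the \emph{arm} (the boxes with $j>w$) and the \emph{leg} (the boxes with $i>w$). The arm and the leg share no row and no column.

Let $h_t=\lambda'_{(t+1)w}$ for $t\ge0$. For $t\ge1$, the part of $\lambda$ in columns $tw+1,\dots,(t+1)w$ consists of a rectangle $R_t$, with $h_t$ rows and $w$ columns, and a \emph{leftover} contained in rows $h_t+1,\dots,h_{t-1}$. We have
\begin{equation}\label{eq:heights}
\sum_{t\ge1}h_t\le n/w\le w .
\end{equation}
We cut the leg in the transposed way. Each leftover lies in a $w\times w$ square, and no two leftovers share a row or a column.

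Let $\cR$ be the set of all non-empty rectangles obtained, let $Q$ be the union of the leftovers, and let $n_0=|K\cup Q|$. For $R\in\cR$ with $a_R$ rows and $b_R$ columns, let $M_R$ be the corresponding constant $M$ from Lemma~\ref{lem:weights}(b). For instance, $M_{R_t}=(\sqrt w+2\sqrt{h_t})^2$.

\subsection{A weighted norm}

As a Hilbert space, $\cA$ is a tensor product of exterior algebras, two for each $R\in\cR$ and two for $K\cup Q$. By \eqref{eq:Howe}, we obtain an orthogonal decomposition $\cA=\bigoplus_x\cA_x$ indexed by \emph{labels}
\[
x=\big((\mu_R,\bar\mu_R)_{R\in\cR},\,d,\,\bar d\,\big).
\]
Here $\mu_R$ and $\bar\mu_R$ are the shapes in the variables $\psi$ and $\bar\psi$ of $R$, and $d,\bar d\in\{0,\dots,n_0\}$ are the degrees in the variables $\psi$ and $\bar\psi$ of $K\cup Q$. We order labels componentwise, using inclusion for shapes. Let $\cX_j$ be the set of labels such that $\mu_R=\bar\mu_R$ for all $R$, $d=\bar d$, and $d+\sum_R|\mu_R|=j$.

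We claim that
\begin{equation}\label{eq:diag}
\xi_j\in\textstyle\bigoplus_{x\in\cX_j}\cA_x .
\end{equation}
Indeed, let a matrix of $U(a_R)$ act on the row index of the $\psi_u$, $u\in R$, while its complex conjugate acts on the row index of the $\bar\psi_u$, $u\in R$. This fixes $P_1$, hence $\xi_j$. Under this action $\cA_x$ is a multiple of $\bS_{\mu_R}(\C^{a_R})\otimes\bS_{\bar\mu_R}(\C^{a_R})^*$, which has no non-zero invariant vector unless $\mu_R=\bar\mu_R$. The conditions on the degrees are clear.

Define a positive function $\Phi$ on labels by
\[
\Phi(x)^2=e^{-d-\bar d}\prod_{R\in\cR}\ \prod_{v\in\mu_R}\frac{a_R+c(v)}{M_R}\prod_{v\in\bar\mu_R}\frac{b_R-c(v)}{M_R}.
\]
For a label $y$, let $\Gamma(y)$ be the maximum of $1/\Phi(x)$ over all $x\in\cX_q$ with $x\le y$. If there is no such $x$, let $\Gamma(y)$ be the minimum of $1/\Phi$ over all labels. Set $G=\Phi\Gamma$. Since $\Gamma$ is non-decreasing,
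\begin{equation}\label{eq:mono}
G(x)/G(y)\le\Phi(x)/\Phi(y)\qquad\text{whenever }x\le y.
\end{equation}
We view $G$ as an operator acting by $G(x)$ on $\cA_x$. We write $\|f\|_G=\|G^{-1}f\|$, and we use the same notation for the associated operator norms.

\begin{lemma}\label{lem:river}
We have $|\chi^\lambda(\sigma)|\le n^{-k}\prod_{i=1}^m\|P_{r_i}\|_G$.
\end{lemma}

\begin{proof}
Distinct labels of $\cX_q$ are incomparable, so $G=1$ on $\cX_q$.

Now let $y\in\cX_{q+k}$. There are labels of $\cX_q$ below $y$, so $G(y)=\Phi(y)/\Phi(x)$ for one such label $x$. Suppose that, from $x$ to $y$, the shape $\mu_R$ gains $k_R$ boxes and the degree $d$ increases by $k_0$. Then $k_0\le n_0$ and $k_0+\sum_Rk_R=k$, while $n_0+\sum_R|R|=n$. Using Lemma~\ref{lem:weights}(b), then the bound $-k_0\le n_0J(k_0/n_0)$ and the concavity of $J$, we get
\[
\ln G(y)\le-k_0+\sum_{R\in\cR}|R|\,J\big(k_R/|R|\big)\le nJ(k/n).
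\]

By \eqref{eq:diag}, it follows that $\|\xi_q\|_G=\|\xi_q\|$ and $\|G\xi_{q+k}\|\le e^{nJ(k/n)}\|\xi_{q+k}\|$. Writing $P=P_{r_1}\cdots P_{r_m}$, Lemma~\ref{lem:grassmann} gives
\begin{align*}
|\chi^\lambda(\sigma)|=\frac{q!\,q'!}{n!}\,\big|\langle G\xi_{q+k},G^{-1}P\xi_q\rangle\big|
&\le\frac{q!\,q'!}{n!}\sqrt{\binom nq\binom n{q+k}}\;e^{nJ(k/n)}\|P\|_G\\
&=\sqrt{\frac{q!\,q'!}{(q+k)!\,(q'+k)!}}\;e^{nJ(k/n)}\|P\|_G .
\end{align*}
By Lemma~\ref{lem:weights}(a), this is at most $n^{-k}\|P\|_G$.
\end{proof}

\subsection{Norms of the traces}

\begin{lemma}\label{lem:blocks}
For $R\in\cR$, we have $\|\Psi_R\|_G,\|\bar\Psi_R\|_G\le\sqrt{M_R}$. If $E$ is the corner or a leftover, then $\|\Psi_E\|_G,\|\bar\Psi_E\|_G\le\sqrt{2ew}$.
\end{lemma}

\begin{proof}
The matrix $\Psi_R$ changes only the component $\mu_R$ of a label, so we may fix the other components. Then $G$ becomes a function $g$ of $\mu_R$, and \eqref{eq:mono} gives $g(\mu)/g(\mu+v)\le\sqrt{M_R/(a_R+c(v))}$. The bound follows from Lemma~\ref{lem:rect}.

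The matrix $\Psi_E$ maps $\C^n\otimes\cA_x$ to $\C^n\otimes\cA_{x^+}$, where $x^+$ is obtained by adding $1$ to $d$. The map $x\mapsto x^+$ is injective, and $G(x)/G(x^+)\le\sqrt e$ by \eqref{eq:mono}. Thus $\|\Psi_E\|_G\le\sqrt e\,\|\Psi_E\|\le\sqrt{2ew}$ by Lemma~\ref{lem:rect}.

The matrices $\bar\Psi_R$ and $\bar\Psi_E$ are treated in the same way.
\end{proof}

\begin{proposition}\label{prop:trace}
For $r\ge2$, we have $\|P_r\|_G\le n^r\big(p_r^{1/(2r)}+14\,n^{-(r-1)/(4r)}\big)^{2r}$.
\end{proposition}

\begin{proof}
Adjoints and sizes are taken with respect to $\|\cdot\|_G$. Write $\Psi_\lambda=\Psi_U+\Psi_K+\Psi_Q$, where $U$ is the union of the rectangles. We bound the $2r$-size of each term.

The leftovers share no row and no column, so Lemma~\ref{lem:blocks} gives $\|\Psi_K\|_G,\|\Psi_Q\|_G\le\sqrt{2ew}$. Split the corner and the leftovers of the arm into rows, and split the leftovers of the leg into columns. Multiplying these rows and columns by scalars of modulus at most $1$ does not increase the norm. Each of $\Psi_K$ and $\Psi_Q$ is split into at most $2w$ pieces, so it has $2r$-size at most $\sqrt{2ew}\,(2w)^{1/(2r)}$.

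We turn to $\Psi_U$. Let $Z=\sum_t\Psi_{R_t}$ be its part in the arm, and let $D_i$ be the sum of the $M_{R_t}$ over all $t\ge1$ with $h_t\ge i$. The rectangles $R_t$ occupy disjoint columns, so Lemma~\ref{lem:blocks} gives
\[
ZZ^*=\sum_t\Psi_{R_t}\Psi_{R_t}^*\le\diag(D_1,\dots,D_n).
\]
Dividing the $i$-th row of $Z$ by $\sqrt{D_i}$, for each $i$ with $D_i>0$, therefore produces a contraction. The same holds for the columns of the part in the leg, with numbers $D_j'$ defined in the transposed way. The arm and the leg share no row and no column, so $\Psi_U$ has $2r$-size at most $(\sum_iD_i^r+\sum_jD_j'^{\,r})^{1/(2r)}$.

If $D_i>0$, then $i\le w<\lambda_i$, so $i\le\delta$. The rectangles meeting row $i$ have total width at most $\lambda_i-w\le n\alpha_i$. By Minkowski's inequality and \eqref{eq:heights},
\[
\sqrt{D_i}=\Big(\sum_{t\geq1:\,h_t\ge i}\big(\sqrt w+2\sqrt{h_t}\big)^2\Big)^{1/2}\le\sqrt{n\alpha_i}+2\sqrt w .
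\]
Likewise $\sqrt{D_j'}\le\sqrt{n\beta_j}+2\sqrt w$ when $D_j'>0$. At most $2w$ of these numbers are non-zero. A second use of Minkowski's inequality bounds the $2r$-size of $\Psi_U$ by $\sqrt n\,p_r^{1/(2r)}+2\sqrt w\,(2w)^{1/(2r)}$.

Since $2+2\sqrt{2e}<7$, $w\le2\sqrt n$ and $r\geq2$, the three bounds add up to at most
\[
\sqrt n\,p_r^{1/(2r)}+7\sqrt w\,(2w)^{1/(2r)}\le\sqrt n\left(p_r^{1/(2r)}+14\,n^{-(r-1)/(4r)}\right).
\]
After exchanging rows and columns, the same bounds hold for $\bar\Psi_U$, $\bar\Psi_K$ and $\bar\Psi_Q$. Finally, expand $P_r=\tr((\Psi_\lambda\bar\Psi_\lambda)^r)$ into $3^{2r}$ traces and apply Lemma~\ref{lem:Holder} to each of them.
\end{proof}

\section{Character bounds}
\subsection{Proofs of the main theorems}

Each of our two approaches gives a more detailed statement than the one in the introduction. We record these first.

\begin{theorem}\label{thm:order}
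Let $t_1,\dots,t_\kappa$ be all the cycle lengths of $\sigma$, in any order, and let $S_i=t_1+\dots+t_i$. Then
\begin{equation}
|\chi^\lambda(\sigma)|\le\left(\frac{s+1}2\right)^{|\sigma|}\frac1{(n-1)!}\prod_{i=1}^{\kappa-1}\sqrt{S_i(n-S_i)} .
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:JM} to each operator in \eqref{eq:TT}. With $S_0=0$, we have $\sum_i(t_i-1)=|\sigma|$ and $\prod_{i=1}^\kappa S_i(n-S_{i-1})=n^2\prod_{i=1}^{\kappa-1}S_i(n-S_i)$.
\end{proof}

\begin{theorem}\label{thm:Minkowski}
For all $\lambda\vdash n$ and $\sigma\in\kS_n$,
\begin{equation}
|\chi^\lambda(\sigma)|\le\prod_{i=1}^m\left(p_{r_i}^{1/(2r_i)}+14\,n^{-(r_i-1)/(4r_i)}\right)^{2r_i}.
\end{equation}
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:river} and Proposition~\ref{prop:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Take the cycle lengths in increasing order, and place them alternately in the leftmost and in the rightmost free position. For $1\le i<\kappa/2$, the first $i$ and the last $i$ positions then carry the $2i$ smallest lengths, so $S_i+(n-S_{\kappa-i})\le2in/\kappa$.

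The function $f(x)=x(n-x)$ is log-concave, symmetric about $n/2$, and increasing on $[0,n/2]$. Therefore $f(S_i)f(S_{\kappa-i})\le f(in/\kappa)^2$ for $1\le i<\kappa/2$. If $\kappa$ is even, we also have $f(S_{\kappa/2})\le f(n/2)$. Hence
\[
\prod_{i=1}^{\kappa-1}\sqrt{f(S_i)}\le\prod_{i=1}^{\kappa-1}\sqrt{f(in/\kappa)}=n^{\kappa-1}\frac{\kappa!}{\kappa^\kappa}.
\]
Since $|\sigma|=n-\kappa$, Theorem~\ref{thm:order} gives
\[
|\chi^\lambda(\sigma)|\le\left(\frac{s+1}{2n}\right)^{|\sigma|}\frac{\kappa!/\kappa^\kappa}{n!/n^n}=\left(\frac{s+1}{2n}\right)^{|\sigma|}\ \prod_{j=\kappa}^{n-1}\Big(1+\frac1j\Big)^j\le\left(\frac{e(s+1)}{2n}\right)^{|\sigma|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:Thoma} and~\ref{thm:max}]
Let $r\ge2$. Set $\gamma=\frac{r-1}{2r}\in[\frac14,\frac12]$ and $y=\theta_r\sqrt n$. The factor corresponding to a cycle of length $r$ in Theorem~\ref{thm:Minkowski} equals $\theta_r^{r-1}(1+14y^{-\gamma})^{2r}$. By \eqref{eq:theta} we have $y\ge1/2$, so
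\[
14y^{-\gamma}\le14\cdot2^{1/4}y^{-1/4}\le17y^{-1/4}.
\]
As $2r\le4(r-1)$, the factor is at most
\[
\theta_r^{r-1}\big(1+17y^{-1/4}\big)^{4(r-1)}=\big(\theta_r^{1/4}+17n^{-1/8}\big)^{4(r-1)}.
\]
This proves the first inequality in \eqref{eq:Thoma}. The second follows from $y\ge p_2\sqrt n$. Theorem~\ref{thm:max} follows from the first inequality and $\theta_r\le\ell/n$.
\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
Let $\lambda$ be the rectangle with $2a$ rows and $2b$ columns, where $1\le a\le b$, and let $\sigma$ be an involution without fixed points. Let $b\to\infty$.
\begin{itemize}
\item[(a)] If $a/b\to0$, then $|\chi^\lambda(\sigma)|^{1/|\sigma|}\sim\ell/n\sim p_2$.
\item[(b)] If $a=b$, then $|\chi^\lambda(\sigma)|^{1/|\sigma|}\sim\frac2{\sqrt e}\cdot\frac{s+1}n=\frac4{\sqrt e}\cdot\frac\ell n\sim\frac6{\sqrt e}\,p_2$.
\end{itemize}
\end{proposition}

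\begin{proof}
If a diagram has an empty $2$-core and $2$-quotient $(\mu,\nu)$, its unnormalized character at $\sigma$ is $\pm\binom{n/2}{|\mu|}d_\mu d_\nu$; see \cite[Section 2.7]{JK81}. Here the $2$-core is empty and $\mu=\nu=[b^a]$. Let $H_{a,b}=\prod_{i\le a,\,j\le b}(i+j-1)$ be the product of the hook lengths of $[b^a]$. The hook length formula gives
\[
|\chi^\lambda(\sigma)|=\frac{(n/2)!}{n!}\cdot\frac{H_{2a,2b}}{H_{a,b}^2}.
\]
If $a/b\to\gamma$, a Riesz sum approximation of the integral $I(\gamma)=\int_0^1\!\int_0^1\ln(x+\gamma y)\,dx\,dy$ gives $\ln H_{a,b}=ab(\ln b+I(\gamma)+o(1))$. By Stirling's formula, $|\chi^\lambda(\sigma)|^{2/n}\sim e^{1+I(\gamma)}\,\ell/n$. We have $I(0)=-1$ and $I(1)=2\ln2-3/2$. Finally, summing the squares of the $\alpha_i$ and $\beta_i$ gives $p_2\sim\ell/n$ in case (a) and $p_2\sim2\ell/(3n)$ in case (b).
\end{proof}

Part (a) shows that Theorems~\ref{thm:Thoma} and~\ref{thm:max} are asymptotically attained at every scale $\sqrt n\ll\ell\le n/2$. Part (b) shows that their factors $1+o(1)$ do not extend to balanced diagrams, and it gives the lower bound $2/\sqrt e$ for the constant in Theorem~\ref{thm:explicit}.

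\section{Application to skew standard tableaux}

For $\mu\subseteq\lambda$, let $d_{\lambda\setminus\mu}$ be the number of standard tableaux of the skew shape, and let $A_{\lambda,\mu}=|\mu|!\,d_{\lambda\setminus\mu}/(d_\lambda d_\mu)$. Dousse and Féray \cite{DF19} conjectured that $|\ln A_{\lambda,\mu}|=O(|\mu|^{3/2}/|\lambda|^{1/2})$ for balanced diagrams, and this was proved in \cite[Theorem 6.1]{Tey26}. The next result contains the upper bound in that theorem and needs no balance assumption.

\begin{theorem}
For all non-empty Young diagrams $\mu\subseteq\lambda$,
\begin{equation}
\ln A_{\lambda,\mu}\le(s(\lambda)+1)(s(\mu)+1)\frac{|\mu|}{|\lambda|}.
\end{equation}
\end{theorem}

\begin{proof}
We follow the method of \cite{DF19}. Let $N=|\mu|$, and view $\kS_N$ as a subgroup of $\kS_n$. The branching rule and the orthogonality of characters give $A_{\lambda,\mu}=\sum_{\sigma\in\kS_N}\chi^\lambda(\sigma)\chi^\mu(\sigma)$. Set $x=e^2(s(\lambda)+1)(s(\mu)+1)/(4nN)$. Applying Theorem~\ref{thm:explicit} to both characters, we obtain
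\[
A_{\lambda,\mu}\le\sum_{\sigma\in\kS_N}x^{|\sigma|}=\prod_{j=0}^{N-1}(1+jx)\le e^{xN^2/2}.
\]
The result follows because $e^2/8<1$.
\end{proof}

{\footnotesize
\begin{thebibliography}{OTT25}

\bibitem[BL76]{BL76} J.~Bergh and J.~Löfström, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem[Bia98]{Bia98} P.~Biane, Representations of symmetric groups and free probability, \emph{Adv. Math.} 138 (1998).

\bibitem[DF19]{DF19} J.~Dousse and V.~Féray, Asymptotics for skew standard Young tableaux via bounds for characters, \emph{Proc. Amer. Math. Soc.} 147 (2019).

\bibitem[FŚ11]{FS11} V.~Féray and P.~Śniady, Asymptotics of characters of symmetric groups related to Stanley character formula, \emph{Ann. of Math.} 173 (2011).

\bibitem[How95]{How95} R.~Howe, Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond, in \emph{The Schur lectures (1992)}, Israel Math. Conf. Proc. 8, 1995.

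\bibitem[JK81]{JK81} G.~James and A.~Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem[LS08]{LS08} M.~Larsen and A.~Shalev, Characters of symmetric groups: sharp bounds and applications, \emph{Invent. Math.} 174 (2008).

\bibitem[LM23]{LM23} N.~Lifshitz and A.~Marmor, Bounds for characters of the symmetric group: a hypercontractive approach, arXiv:2308.08694.

\bibitem[OV96]{OV96} A.~Okounkov and A.~Vershik, A new approach to representation theory of symmetric groups, \emph{Selecta Math.} 2 (1996).

\bibitem[OTT25]{OTT25} S.~Olesker-Taylor, L.~Teyssier and P.~Thévenin, Sharp character bounds and cutoff for symmetric groups, arXiv:2503.12735.

\bibitem[PŚ18]{PS18} G.~Panova and P.~Śniady, Skew Howe duality and random rectangular Young tableaux, \emph{Algebr. Comb.} 1 (2018).

\bibitem[RŚ08]{RS08} A.~Rattan and P.~Śniady, Upper bound on the characters of the symmetric groups for balanced Young diagrams and a generalized Frobenius formula, \emph{Adv. Math.} 218 (2008).

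\bibitem[Roi96]{Roi96} Y.~Roichman, Upper bound on the characters of the symmetric groups, \emph{Invent. Math.} 125 (1996).

\bibitem[Tey25]{Tey25} L.~Teyssier, Bounds on skew dimensions and characters of symmetric groups via thick hook decompositions, arXiv:2508.06770.

\bibitem[Tey26]{Tey26} L.~Teyssier, River ribbon tableaux and symmetric group characters, arXiv:2610.18239.

\bibitem[Tho64]{Tho64} E.~Thoma, Die unzerlegbaren, positiv-definiten Klassenfunktionen der abzählbar unendlichen, symmetrischen Gruppe, \emph{Math. Z.} 85 (1964).

\bibitem[VK81]{VK81} A.~Vershik and S.~Kerov, Asymptotic theory of characters of the symmetric group, \emph{Funct. Anal. Appl.} 15 (1981).

\end{thebibliography}
}

\end{document}
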